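\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\Dif}{\mathcal{D}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\F}{\mathfrak{H}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\tc}{\mathfrak{t}_{co}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nd}{\mathcal{N}}
\newcommand{\diam}{\operatorname{diam}}

\title[An elementary proof of minimality]{An elementary proof that the compact-open topology on homeomorphism and diffeomorphism groups is minimal outside dimension three}
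\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57S05, 22A05}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of de la Nuez Gonz\'alez: on the diffeomorphism group of a manifold without boundary of dimension other than $3$, no Hausdorff group topology is strictly coarser than the compact-open topology. The proof takes place in a single chart and uses only polygonal arcs and flows of explicit vector fields. It applies unchanged to homeomorphism groups, where it also covers dimension $4$ and manifolds that have no smooth structure.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note concerns the following property.

\begin{definition}
A Hausdorff group topology on a group is minimal if it does not properly contain any other Hausdorff group topology.
\end{definition}

A general account of the subject is given in \cite{DM}. For a space $X$, write $\Hom(X)$ for its group of homeomorphisms. The sets $[C,O]=\{g\,|\,g(C)\subseteq O\}$, with $C$ compact and $O$ open, form a subbase of the compact-open topology $\tc$ on $\Hom(X)$.

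\begin{fact}[Arens \cite{Ar}]\label{f: arens}
If $X$ is Hausdorff, locally compact and locally connected, then $(\Hom(X),\tc)$ is a Hausdorff topological group.
\end{fact}

Some of these groups are not minimal, as van Mill showed using the Menger continua \cite{vM}. For manifolds the problem was raised in \cite[Question 4.28]{DM}.

\begin{question}
If $M$ is a manifold, when is $(\Hom(M),\tc)$ minimal?
\end{question}

Gartside and Glyn \cite{GG} proved minimality in dimension $1$. Chang and Gartside \cite{CG} showed that in higher dimensions it fails for compact manifolds with non-empty boundary. For manifolds without boundary, de la Nuez Gonz\'alez first treated surfaces \cite{dlN1}. In \cite{dlN2} he then proved minimality for diffeomorphism groups in dimension $2$ and in dimensions at least $4$. By smooth approximation he deduced it for homeomorphism groups of smoothable manifolds of dimension other than $3$ and $4$.

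We reprove both theorems of \cite{dlN2}, in a somewhat stronger form. Let $\Hom_{c0}(M)$ be the group of homeomorphisms joined to the identity by a compactly supported isotopy. For smooth $M$, let $\Dif_{c0}(M)$ be the analogous group of diffeomorphisms.

\begin{thmx}\label{t: main}
Let $M$ be a topological manifold without boundary of dimension $m\geq 1$, $m\neq 3$, and let $\G\leq\Hom(M)$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\Hom_{c0}(M)\leq\G$,
\item $M$ is smooth and $\Dif_{c0}(M)\leq\G$.
\end{enumerate}
Then $(\G,\tc)$ is minimal.
\end{thmx}

Case (a) contains Theorem A of \cite{dlN2} and case (b) contains its Theorem C. As observed there, minimality combines with Mann's automatic continuity theorem \cite{Ma} to give a uniqueness statement. This now holds in the following generality.

\begin{corx}\label{c: uniqueness}
If $M$ is a closed topological manifold of dimension other than $3$, then $\Hom(M)$ carries exactly one separable Hausdorff group topology.
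\end{corx}

Both cases of Theorem \ref{t: main} come from one local statement. Let $\F$ be the group generated by the flows of the compactly supported smooth vector fields on $\R^m$. By a chart of $M$ we mean an open subset identified with $\R^m$ by a homeomorphism. Extension by the identity embeds $\F$ in $\Hom(M)$ for each chart.

\begin{thmx}\label{t: local}
Let $M$ be a topological manifold without boundary of dimension $m\geq 1$, $m\neq 3$, and let $\G\leq\Hom(M)$. If $M$ is covered by charts for each of which $\F\leq\G$, then $(\G,\tc)$ is minimal.
\end{thmx}

\subsection*{Outline of the paper}
Section \ref{s: preliminaries} contains two elementary lemmas about $\R^m$. We then suppose that $\T\subsetneq\tc$ is a Hausdorff group topology. Given a $\T$-neighbourhood $\V$ of the identity, we call a set $\V$-small if $\V$ contains every element of $\G$ supported in some fixed neighbourhood of that set. In Section \ref{s: long} we find connected $\V$-small sets joining any two places in a convex open set. In Section \ref{s: segments} we string these together and straighten the result, which shows that every straight segment is $\V$-small. In Section \ref{s: conclusion} we cut a flow along parallel lines into thin tubes and conclude that its time-one map lies in every $\V$, a contradiction. Section \ref{s: deduction} derives Theorem \ref{t: main} and Corollary \ref{c: uniqueness}, and Section \ref{s: questions} discusses what is left open.

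Several ideas are taken from \cite{dlN2}. These are the plan of placing a non-trivial element in every neighbourhood, the use of images of a tiny ball under elements of $\V$, and the intermediate goal of showing that arcs are small by concatenating and unknotting. The simplification lies in the steps before and after that goal. Following a path until it first leaves a ball replaces the simplicial complexes and the cube lemma of \cite[\S\S4--5]{dlN2}. Cutting a flow into tubes replaces the Morse theory of isotopies and the induction on dimension of \cite[\S\S2, 3, 6]{dlN2}. No smoothing theory is needed.

The remaining devices are also known. The commutator argument in Observation \ref{o: basic} appears in \cite[\S4]{CG}. Lemma \ref{l: push} is the elementary step of engulfing \cite{St}. Lemma \ref{l: unknot} is the classical unknotting by triangle moves, which in the plane is the removal of ears \cite{Me}. Sorting many small pieces into boundedly many disjoint families is familiar from the automatic continuity proofs in \cite{Ro,Ma}.

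\section{Preliminaries}\label{s: preliminaries}

\subsection*{Generalities}
A homeomorphism is supported in a set if it fixes every point outside that set. We write $B(R)$ for the open ball of radius $R$ about the origin of $\R^m$. Polygonal arcs have no self-intersections.

For open $U\subseteq\R^m$, let $\F_U\leq\F$ be generated by the flows of the smooth vector fields with compact support in $U$. The orbits of $\F_U$ in $U$ are open, so $\F_U$ is transitive on $U$ if $U$ is connected. If moreover $m\geq 2$, then $U$ stays connected when a point is removed, so $\F_U$ is transitive on ordered pairs of distinct points of $U$.

\subsection*{Pushing along rays}

\begin{definition}
Let $X,Y\subseteq\R^m$ be compact and let $U\subseteq\R^m$ be open. We write $X\to_U Y$ if for every open $W\supseteq Y$ there is $h\in\F_U$ with $h(X)\subseteq W$.
\end{definition}

This relation holds when $X\subseteq Y$. It is also transitive: if $X\to_U Y\to_U Z$ and $W\supseteq Z$ is open, first choose $h$ with $h(Y)\subseteq W$, and then push $X$ into $h^{-1}(W)$.

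\begin{lemma}\label{l: push}
Let $T,Y\subseteq\R^m$ be compact. Suppose that $T$ is convex and that $T\cap Y$ is star-shaped about a point $b\in T\cap Y$. Then $Y\cup T\to_U Y$ for every open $U\supseteq T\setminus Y$.
\end{lemma}

\begin{proof}
Let $W\supseteq Y$ be open. Choose $\delta>0$ such that the open $\delta$-neighbourhood $N$ of $T\cap Y$ lies in $W$. Then $N$ is also star-shaped about $b$. The compact set $T\setminus N$ lies in the open set $U\setminus Y$. So there is a smooth function $\phi\geq 0$, compactly supported in $U\setminus Y$, that equals $1$ on $T\setminus N$.

The flow $h_t$ of the vector field $\phi(x)(b-x)$ fixes $Y$. For $t\geq 0$ it moves each point along the segment towards $b$, so it maps $T$ into $T$ and $N$ into $N$. If $x\in T$ has not entered $N$ by time $t$, then $|h_t(x)-b|=e^{-t}|x-b|$. Hence $h_t(T)\subseteq N$ as soon as $e^{-t}\diam T<\delta$.
\end{proof}

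\subsection*{Unknotting polygonal arcs}

\begin{fact}[{\cite[Theorem 3.1]{BCKO}}]\label{f: polygon}
The region bounded by a simple plane polygon with $n$ vertices can be cut into $n-2$ triangles by non-crossing interior diagonals.
\end{fact}

\begin{lemma}\label{l: unknot}
Let $m=2$ or $m\geq 4$. Let $B\subseteq\R^m$ be the open ball having the segment $[p,q]$ as a diameter, and let $B^+$ be one of the open half-balls cut off by a hyperplane through $p$ and $q$. If $P$ is a polygonal arc from $p$ to $q$ whose other vertices lie in $B^+$, then $[p,q]\to_B P$.
\end{lemma}

\begin{proof}
Inside any given neighbourhood of $P$, we can move the vertices other than $p,q$ slightly so that any $m+1$ or fewer vertices become affinely independent. It therefore suffices to treat arcs with this property. We use induction on the number of edges, the case $P=[p,q]$ being trivial.

If $P\neq[p,q]$, we claim that some two consecutive edges $[a,b]$, $[b,c]$ span a triangle $T$ with $T\cap P=[a,b]\cup[b,c]$.
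\begin{itemize}
\item If $m\geq 4$, any two consecutive edges will do. Indeed, $T$ and any other edge have at most five vertices between them, so they are faces of one simplex. They can thus meet only in a common vertex.
\item If $m=2$, then $P\cup[p,q]$ is a simple polygon, because $P\setminus\{p,q\}\subseteq B^+$. Say it has $n$ vertices, and apply Fact \ref{f: polygon}. Each of the $n-1$ edges of $P$ is a side of one of the $n-2$ triangles, so some triangle $T$ has two of them as sides. Its third side is a diagonal or $[p,q]$, and the claim follows.
\end{itemize}

Replacing $[a,b]\cup[b,c]$ by $[a,c]$ gives an arc $P'\subseteq P\cup T$ with fewer edges that satisfies the same hypotheses. The set $B\cup\{p,q\}$ is convex, so $T\setminus P\subseteq B$. Also $T\cap P$ is star-shaped about $b$. By induction and Lemma \ref{l: push},
\[
[p,q]\to_B P'\subseteq P\cup T\to_B P.\qedhere
\]
\end{proof}

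\section{Small sets can be long}\label{s: long}

\begin{notation}\label{n: setting}
Until the end of Section \ref{s: conclusion}, $M$ and $\G$ are as in Theorem \ref{t: local}, and $\T$ is a Hausdorff group topology on $\G$ strictly coarser than $\tc$. We denote by $\nd$ the family of symmetric $\T$-neighbourhoods of the identity.
\end{notation}

We first choose a chart. Suppose that for every $x\in M$ and every open $O\ni x$ there were $\V\in\nd$ and a neighbourhood $D$ of $x$ with $g(D)\subseteq O$ for all $g\in\V$. By compactness, each set $[C,O]$ containing the identity would then contain a member of $\nd$. Since both topologies are group topologies, this would give $\tc\subseteq\T$.

So the condition fails for some $x$ and $O$. Fix a chart around $x$ for which $\F\leq\G$, and regard $\R^m$ as an open subset of $M$. Translations and dilations normalize $\F$, so we may assume that $x=0$ and $B(1)\subseteq O$. Thus:
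\begin{equation}\label{eq: escape}\tag{$\ast$}
\begin{gathered}
\text{for every $\V\in\nd$ and every neighbourhood $D$ of $0$,}\\
\text{there is $g\in\V$ with $g(D)\not\subseteq B(1)$.}
\end{gathered}
\end{equation}

\begin{definition}
For open $W\subseteq M$, let $\G_W$ be the group of elements of $\G$ supported in $W$. Given $\V\in\nd$, a set is $\V$-small if it is contained in an open set $W$ with $\G_W\subseteq\V$.
\end{definition}

\begin{observation}\label{o: basic}
Let $\V\in\nd$.
\begin{enumerate}[(a)]
\item\label{i: conj} If $A$ is $\V$-small and $g\in\G$, then $g(A)$ is $g\V g^{-1}$-small. In particular, $g(A)$ is $\V^3$-small if $g\in\V$.
\item\label{i: eps} For every compact $K\subseteq\R^m$ there is $\epsilon>0$ such that $\V$ contains every element of $\G$ that is supported in $K$ and moves points by at most $\epsilon$. In particular, all sufficiently small balls about a given point of $\R^m$ are $\V$-small.
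\item\label{i: meet} For every non-empty open $D\subseteq\R^m$ there is $\V'\in\nd$ such that $g(D)\cap D\neq\emptyset$ for all $g\in\V'$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (\ref{i: conj}) holds because $\G_{g(W)}=g\G_Wg^{-1}$.

Since $\T\subseteq\tc$, the set $\V$ contains a finite intersection of sets $[C_j,O_j]$ with $C_j\subseteq O_j$. For (\ref{i: eps}), choose $\epsilon$ such that the closed $\epsilon$-neighbourhood of $C_j\cap K$ in $\R^m$ lies in $O_j$ for every $j$.

For (\ref{i: meet}), take $b\neq 1$ in $\F_D$, a ball $E\subseteq D$ with $b(E)\cap E=\emptyset$, and $a\neq 1$ in $\F_E$. Then $a$ and $b$ do not commute. As $\T$ is Hausdorff, the set of those $g$ for which $gag^{-1}$ does not commute with $b$ is a $\T$-open neighbourhood of the identity. For such $g$ the sets $g(D)$ and $D$ must meet, since these two elements are supported in $g(D)$ and $D$ respectively.
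\end{proof}

\begin{lemma}\label{l: exit}
There is a point $y$ of the unit sphere $S$ with the following property. For every $\V\in\nd$ and all neighbourhoods $A$ of $0$ and $A'$ of $y$, some $\V$-small connected open subset of $B(2)$ meets both $A$ and $A'$.
\end{lemma}

\begin{proof}
For $\V\in\nd$ and $0<\eta<1$, let $S(\V,\eta)$ be the set of points of $S$ that lie in some $\V$-small connected open subset of $B(2)$ meeting $B(\eta)$. We claim that $S(\V,\eta)\neq\emptyset$.

Choose $\V_0\in\nd$ with $\V_0^3\subseteq\V$, and a $\V_0$-small open ball $D\subseteq B(\eta)$ about $0$. By \eqref{eq: escape} and Observation \ref{o: basic}(\ref{i: meet}), there is $g\in\V_0$ such that $g(D)$ meets $D$ and is not contained in $B(1)$. The set $g(D)$ is open, path-connected and $\V$-small. Take a path in $g(D)$ from a point of $D$ to a point outside $B(1)$, and stop it when it first reaches $S$. The component of $g(D)\cap B(2)$ containing the stopped path proves the claim.

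The sets $S(\V,\eta)$ decrease with $\V$ and $\eta$, and $S$ is compact. So their closures have a common point $y$, which has the required property.
\end{proof}

\begin{corollary}\label{c: join}
We have $m\geq 2$. Moreover, let $U\subseteq\R^m$ be open and convex, and let $A,A'\subseteq U$ be non-empty open sets. Then for every $\V\in\nd$ some $\V$-small connected open subset of $U$ meets both $A$ and $A'$.
\end{corollary}

\begin{proof}
If $m=1$, Lemma \ref{l: exit} shows that the open interval $J$ between $y/3$ and $2y/3$ is $\V$-small for every $\V\in\nd$. This is impossible, because $\G_J$ is non-trivial and $\T$ is Hausdorff.

So $m\geq 2$. Pick $b\in U$, and apply Lemma \ref{l: push} with $Y=\{b\}$ and $T$ a closed ball containing $b$ and $B(2)$. This gives $h\in\F$ with $h(B(2))\subseteq U$. Composing with an element of $\F_U$, we may assume that $h(0)\in A$ and $h(y)\in A'$. Now apply Lemma \ref{l: exit} to $h^{-1}\V h$, $h^{-1}(A)$ and $h^{-1}(A')$, and take the image under $h$ of the resulting set.
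\end{proof}

\section{Straight segments are small}\label{s: segments}

From now on $m=2$ or $m\geq 4$.

\begin{lemma}\label{l: concatenate}
For all $\V\in\nd$ and $n\geq 1$ there is $\V'\in\nd$ such that every polygonal arc in $\R^m$ that is a concatenation of $n$ $\V'$-small subarcs is $\V$-small.
\end{lemma}

\begin{proof}
By induction it is enough to treat $n=2$. Choose $\V'$ with $(\V')^3\subseteq\V$. Let $P$ be the concatenation of $P_1$ and $P_2$, where $P_i$ lies in a $\V'$-small open set $W_i\subseteq\R^m$.

Remove the edges of $P_2$ one at a time, starting from the free end. Each edge lies in $W_2$ and meets what remains of $P$ in a single point. So Lemma \ref{l: push} applies at each step and gives $P\to_{W_2}P_1$. Hence there is $h\in\F_{W_2}\subseteq\V'$ with $P\subseteq h^{-1}(W_1)$. This set is $\V$-small by Observation \ref{o: basic}(\ref{i: conj}).
\end{proof}

\begin{proposition}\label{p: segment}
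Every straight segment $\alpha\subseteq\R^m$ is $\V$-small for every $\V\in\nd$.
\end{proposition}

\begin{proof}
We make the following choices, in this order.
\begin{itemize}
\item Take $\V_0\in\nd$ with $\V_0^3\subseteq\V$.
\item Let $\epsilon<1$ be given by Observation \ref{o: basic}(\ref{i: eps}) for $\V_0$ and the closed $1$-neighbourhood of $\alpha$.
\item Divide $\alpha$ into segments $\alpha_i=[p_{i-1},p_i]$, $1\leq i\leq r$, of length at most $\epsilon$. Let $B_i$ be the open ball with diameter $\alpha_i$, and let $B_i^+$ be a half-ball as in Lemma \ref{l: unknot}.
\item Let $\V_1$ be given by Lemma \ref{l: concatenate} for $\V_0$ and $n=3r$.
\item Take pairwise disjoint $\V_1$-small closed balls $D_0,\dots,D_r$ centred at $p_0,\dots,p_r$.
\end{itemize}

By Corollary \ref{c: join}, some $\V_1$-small connected open subset of $B_i^+$ meets both $D_{i-1}$ and $D_i$. It contains a polygonal arc from $D_{i-1}$ to $D_i$. After passing to a subarc, this arc meets the two balls only at its endpoints. Join those endpoints to $p_{i-1}$ and $p_i$ by radii. The result is a polygonal arc $P_i\subseteq B_i^+\cup\{p_{i-1},p_i\}$ from $p_{i-1}$ to $p_i$, made of three $\V_1$-small subarcs.

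The balls $B_i$ are pairwise disjoint and contain none of the points $p_j$, so $P=P_1\cup\dots\cup P_r$ is a polygonal arc. By the choice of $\V_1$, it lies in a $\V_0$-small open set $W\subseteq\R^m$.

Lemma \ref{l: unknot} provides $k_i\in\F_{B_i}$ with $k_i(\alpha_i)\subseteq W$. The product $k=k_1\cdots k_r$ agrees with $k_i$ on $\overline{B_i}$ and fixes every point outside the balls. Hence $k(\alpha)\subseteq W$. Also $k$ moves points by at most $\epsilon$, so $k\in\V_0$. Therefore $\alpha$ lies in the $\V_0^3$-small set $k^{-1}(W)$.
\end{proof}

\section{Completing the proof of Theorem \ref{t: local}}\label{s: conclusion}

Write the points of $\R^m$ as $(s,u)\in\R\times\R^{m-1}$. Fix a non-zero smooth function $\phi$ with compact support in $(0,1)^m$, and let $f\in\F$ be the time-one map of the vector field $\xi=\phi\,\partial_s$. Then $f\neq 1$.

\begin{proposition}\label{p: flow}
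For every $\V\in\nd$ we have $f\in\V^{3\cdot 2^{m-1}}$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be given by Observation \ref{o: basic}(\ref{i: eps}) for $\V$ and $K=[-1,2]^m$. Choose $0<\delta<1/2$ so small that the open cubes
\[
Q_z=\delta z+(-\delta,\delta)^{m-1},\qquad z\in\Z^{m-1},
\]
have diameter at most $\epsilon$. These cubes cover $\R^{m-1}$. Let $Z$ be the finite set of those $z$ for which $Q_z$ meets $[0,1]^{m-1}$. For $z\in Z$ the tube $T_z=(-1,2)\times Q_z$ lies in $K$.

Choose smooth functions $\rho_z$, $z\in Z$, whose sum is $1$ on $[0,1]^{m-1}$, with $\rho_z$ supported in a closed cube $C_z\subseteq Q_z$ centred at $\delta z$. Let $f_z$ be the time-one map of $\rho_z(u)\xi$. It is supported in $[0,1]\times C_z$, and on each line $\R\times\{u\}$ it is the time-$\rho_z(u)$ map of $\xi$. Hence the $f_z$ commute and
\[
f=\prod_{z\in Z}f_z .
\]

Next choose $\V_1\in\nd$ with $\V_1^{|Z|}\subseteq\V$. By Proposition \ref{p: segment}, the segment $[0,1]\times\{\delta z\}$ lies in a $\V_1$-small open set $W_z$. We squeeze the support of $f_z$ into $W_z$. Let $\psi_z$ be a smooth function, compactly supported in $T_z$, that equals $1$ on $[0,1]\times C_z$. The flow of the vector field $\psi_z(s,u)\,(0,\delta z-u)$ preserves the coordinate $s$. On $[0,1]\times C_z$ it is given, for $t\geq 0$, by
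\[
(s,u)\mapsto\bigl(s,\ \delta z+e^{-t}(u-\delta z)\bigr).
\]
For large $t$ we obtain $g_z\in\F_{T_z}$ that moves points by at most $\epsilon$ and maps $[0,1]\times C_z$ into $W_z$. Thus $g_zf_zg_z^{-1}\in\G_{W_z}\subseteq\V_1$.

Finally, split $Z$ into at most $2^{m-1}$ classes according to the parities of the coordinates of $z$. For a class $c$, put $f_c=\prod_{z\in c}f_z$ and $g_c=\prod_{z\in c}g_z$. The tubes $T_z$ with $z\in c$ are pairwise disjoint. So $g_c$ moves points by at most $\epsilon$, which gives $g_c\in\V$, and
\[
g_cf_cg_c^{-1}=\prod_{z\in c}g_zf_zg_z^{-1}\in\V_1^{|Z|}\subseteq\V .
\]
Hence $f_c\in\V^3$ for every class $c$, and $f=\prod_c f_c\in\V^{3\cdot 2^{m-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: local}]
If $(\G,\tc)$ is not minimal, there is a topology $\T$ as in Notation \ref{n: setting}. Neither $f$ nor the exponent in Proposition \ref{p: flow} depends on $\V$. By continuity of multiplication, $f$ lies in every $\T$-neighbourhood of the identity. This is impossible, since $f\neq 1$ and $\T$ is Hausdorff.
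\end{proof}

\section{Proofs of Theorem \ref{t: main} and Corollary \ref{c: uniqueness}}\label{s: deduction}

\begin{proof}[Proof of Theorem \ref{t: main}]
The flow of a compactly supported vector field in a chart extends to a compactly supported isotopy of $M$, which is smooth if the chart is. So $\F\leq\G$ for every chart in case (a), and for every smooth chart in case (b). Theorem \ref{t: local} applies.
\end{proof}

\begin{fact}[Mann \cite{Ma}]\label{f: mann}
If $M$ is a compact manifold, every homomorphism from $(\Hom(M),\tc)$ to a separable topological group is continuous.
\end{fact}

\begin{proof}[Proof of Corollary \ref{c: uniqueness}]
In dimension $0$ the group is finite, so assume $m\geq 1$. The topology $\tc$ is separable and Hausdorff. If $\T$ is another such group topology, Fact \ref{f: mann} applied to the identity map gives $\T\subseteq\tc$. Theorem \ref{t: main} then gives $\T=\tc$.
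\end{proof}

\section{Questions and remarks}\label{s: questions}

\subsection*{Manifolds with boundary}
Let $M$ have non-empty boundary and dimension other than $3$. Restriction embeds $\Hom(M)$, as an abstract group, in $\Hom(M\setminus\partial M)$, and the image contains $\Hom_{c0}(M\setminus\partial M)$. By Theorem \ref{t: main}, the topology that $\Hom(M)$ inherits in this way is minimal. This extends the corresponding corollary in \cite{dlN2}.

\subsection*{Dimension $3$}
The hypothesis $m\neq 3$ enters only through Lemma \ref{l: unknot}. In dimension $3$ the rest of the argument still produces small polygonal arcs that follow a given segment as closely as we like. However, it gives no way to prevent them from being knotted inside the balls $B_i$. Of the question about topological manifolds that ends \cite{dlN2}, exactly the following case remains, and we do not settle it.

\begin{question}
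Is there a $3$-manifold $M$ without boundary for which $\Hom(M)$ has a Hausdorff group topology strictly coarser than $\tc$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} R. Arens, \emph{Topologies for homeomorphism groups}, Amer. J. Math. \textbf{68} (1946), 593--610.

\bibitem{BCKO} M. de Berg, O. Cheong, M. van Kreveld and M. Overmars, \emph{Computational Geometry: Algorithms and Applications}, 3rd ed., Springer, 2008.

\bibitem{CG} X. Chang and P. Gartside, \emph{Minimum topological group topologies}, J. Pure Appl. Algebra \textbf{221} (2017); arXiv:1510.07161.

\bibitem{DM} D. Dikranjan and M. Megrelishvili, \emph{Minimality conditions in topological groups}, in: Recent Progress in General Topology III, Atlantis Press, 2014, 229--327.

\bibitem{GG} P. Gartside and A. Glyn, \emph{Autohomeomorphism groups}, Topology Appl. \textbf{129} (2003), 103--110.

\bibitem{Ma} K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, Geom. Topol. \textbf{20} (2016), 3033--3056.

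\bibitem{Me} G. H. Meisters, \emph{Polygons have ears}, Amer. Math. Monthly \textbf{82} (1975), 648--651.

\bibitem{vM} J. van Mill, \emph{Homeomorphism groups of homogeneous compacta need not be minimal}, Topology Appl. \textbf{159} (2012), 2506--2509.

\bibitem{dlN1} J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the homeomorphism group of a surface without boundary is minimal}, arXiv:2210.17280.

\bibitem{dlN2} J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the diffeomorphism or homeomorphism group of a smooth manifold without boundary is minimal in almost all dimensions}, arXiv:2303.11227.

\bibitem{Ro} C. Rosendal, \emph{Automatic continuity in homeomorphism groups of compact $2$-manifolds}, Israel J. Math. \textbf{166} (2008), 349--367.

\bibitem{St} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

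\end{thebibliography}

\end{document}
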